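\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[center]{titlesec}
\titleformat{\section}{\centering\Large\bfseries}{\thesection.}{1em}{}
\titleformat{\subsection}{\centering\large\bfseries}{\thesubsection.}{1em}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}
\newcommand{\chit}{\chi_{\rm top}}
\DeclareMathOperator{\Pic}{Pic}

\title{Orbifold Chern slopes of triple covers with negative second Segre number and big cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of L\"u and Xu: all rational numbers in $(1,3]$ occur as orbifold Chern slopes of Du Val contractions of minimal surfaces of general type with negative second Segre number and big cotangent bundle. The slope three is attained by cyclic triple covers branched along Hirzebruch's elliptic arrangements, and every other slope is obtained by resolving some of their singular points. Bigness follows from the zeros of four explicit one-forms. A variant of the construction realizes the whole interval by canonical models.
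\end{abstract}

\section{Introduction}
All varieties in this paper are complex. The second Segre number of a smooth minimal projective surface $Y$ of general type is
\[
 s_2(Y)=K_Y^2-c_2(Y).
\]
When it is positive, $\Omega_Y^1$ is big by a theorem of Bogomolov~\cite{Bo}. When it is negative, bigness needs another source. One such source is the presence of $(-2)$-curves. This observation of Bogomolov and De Oliveira~\cite{BD} led to the numerical criteria of Roulleau and Rousseau~\cite{RR} and of Asega, De Oliveira and Weiss~\cite{AOW}. Another source is a fibration over a base of general type; see Sakai~\cite{Sa} and, for orbifold bases, Brotbek, De Oliveira and Rousseau~\cite{BDR}.

Suppose that $Y$ is the minimal resolution of a projective surface $Z$ with Du Val singularities, and write $\mathcal Z$ for the natural orbifold of $Z$. The orbifold Chern slope $c_1^2(\mathcal Z)/c_2(\mathcal Z)$ is at most three by Miyaoka's inequality~\cite{Mi}. Roulleau and Rousseau~\cite[Section~5]{RR} pointed out the scarcity of examples with $s_2(Y)<0$ and slope near this bound. L\"u and Xu recently obtained the following result \cite[Theorem~1.1]{LX}, and our purpose is to prove it more simply.

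\begin{theorem}[L\"u--Xu]\label{thm:main}
Let $r$ be a rational number with $1<r\leq3$. Then some smooth minimal surface $Y$ of general type is the minimal resolution of a normal projective surface $Z$ with only Du Val singularities, in such a way that
\[
 s_2(Y)<0,\qquad \Omega_Y^1\text{ is big},\qquad
 \frac{c_1^2(\mathcal Z)}{c_2(\mathcal Z)}=r.
\]
\end{theorem}

We deduce the whole interval from the following examples at its upper endpoint. They differ from the endpoint example of \cite[Theorem~1.2]{LX}.

\begin{theorem}\label{thm:endpoint}
Let $n$ be a positive multiple of three, and put $N=n^4$. There is a normal projective surface $X$ with $K_X$ ample, whose singular locus consists of $4N$ points of type $A_2$, and whose minimal resolution $Y$ has big cotangent bundle and satisfies
\[
 K_Y^2=13N,\qquad c_2(Y)=15N,\qquad s_2(Y)=-2N.
\]
The natural orbifold $\mathcal X$ of $X$ has $c_2(\mathcal X)=13N/3$, and hence slope three.
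\end{theorem}

The argument runs as follows. Hirzebruch's arrangement consists of four families of parallel elliptic curves on an abelian surface, meeting only in quadruple points. We blow up these points and take for $X$ a cyclic triple cover branched along the reduced total transform. Near each point of the ramification locus, one of the four linear forms defining the arrangement becomes a cube, up to an additive constant. Its differential therefore vanishes there, and this forces $\Omega_Y^1$ to be big. Finally, resolving all but $k$ of the singular points of $X$ leaves $Y$ unchanged and gives the slope $39N/(45N-8k)$. These numbers exhaust $[13/15,3]\cap\mathbb Q$.

For comparison, the proof in~\cite{LX} joins seven intervals obtained by ramified base changes of three semi-stable fibrations. It establishes bigness through the criterion of~\cite{AOW} and estimates for the local invariants of $A_n$ singularities. Here one family suffices. The only results quoted in the proof are the standard formulas for cyclic covers and $A_2$ points, the Nakai--Moishezon criterion and Kodaira's lemma.

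Several ingredients come from earlier work. The arrangement, and the fact that branching of order three along it gives a compact ball quotient, are due to Hirzebruch~\cite{Hi}; see also Roulleau~\cite{Ro}. Stover~\cite[Proposition~5.1]{St} isolated the underlying orbifold, and the computation of $H^2$ and the ampleness argument in Lemma~\ref{lem:branch} are the same as his, up to an isogeny. Cyclic covers attached to such arrangements appear in the work of Holzapfel~\cite{Ho} and of Roulleau and Urz\'ua~\cite{RU}. Contractions of only some of the $(-2)$-curves are already used in~\cite{LX}. What we add is that the triple cover has negative second Segre number and big cotangent bundle, and that the number of contracted chains can serve as the only interpolation parameter.

\vspace{2mm}
Section~\ref{sec:pre} collects the formulas and the bigness criterion that we need. Theorem~\ref{thm:endpoint} is proved in Section~\ref{sec:endpoint}, and Theorem~\ref{thm:main} in Section~\ref{sec:all}. Section~\ref{sec:further}, which is not needed for either theorem, shows that $Z$ can always be chosen to be a canonical model.

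\section{Preliminaries and a bigness criterion}\label{sec:pre}

\subsection{Singularities of type $A_2$ and orbifold Chern numbers}
The $A_2$ singularity $u^3=xy$ is a quotient of $\mathbb C^2$ by a group of order three. One blow-up gives its minimal resolution, which is crepant and replaces the point by two $(-2)$-curves meeting once. Let $Z$ be a normal projective surface whose singular locus consists of $k$ such points, and let $Y$ be its minimal resolution. Then $c_2(Y)=\chit(Z)+2k$. Each singular point has weight $1/3$ in the orbifold Euler number, so
\begin{equation}\label{eq:orb}
 c_1^2(\mathcal Z)=K_Y^2,\qquad c_2(\mathcal Z)=c_2(Y)-\frac83\,k;
\end{equation}
see \cite[Section~2.2]{RR}. If $K_Z$ is ample, then $K_Y$ is nef and big. In that case $Y$ is minimal of general type, with canonical model $Z$.

\subsection{Cyclic triple covers}\label{subsec:triple}
Let $S$ be a smooth projective surface, and let $D\ne0$ be a reduced simple normal crossing divisor with $\nu$ nodes whose class is divisible by three in $\Pic S$. A cube root of $\mathcal O_S(D)$ defines a cyclic triple cover $\pi\colon X\to S$ branched along $D$; see \cite[I.17]{BHPV}. Locally analytically, $X$ is given by $u^3=t$. Here $t$ may be any local equation of $D$, since units have local cube roots. Thus $X$ is a normal projective surface with one $A_2$ point over each node and no other singularities. The ramification formula gives $K_X\sim_{\mathbb Q}\pi^*(K_S+\frac23D)$, and counting preimages gives $\chit(X)=3\chit(S)-2\chit(D)$. The minimal resolution $Y$ therefore satisfies
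\begin{equation}\label{eq:triple}
 K_Y^2=3\Bigl(K_S+\frac23D\Bigr)^2,\qquad
 c_2(Y)=3\chit(S)-2\chit(D)+2\nu.
\end{equation}

\subsection{Bigness from zeros of one-forms}
For a smooth projective surface $Y$, let $p\colon\mathbb P(\Omega^1_Y)\to Y$ be the projection and $\xi$ the tautological class, with $p_*\mathcal O(\xi)=\Omega_Y^1$. By definition, $\Omega^1_Y$ is big if $\xi$ is big. We use Kodaira's lemma \cite[Corollary~2.2.7]{La}: given an ample divisor $L$ on a projective variety, a divisor $R$ is big if and only if $aR-L$ is linearly equivalent to an effective divisor for some integer $a>0$.

The next lemma is a special case of the well-known fact that $\Omega_Y^1$ is big once one of its symmetric powers contains a big line bundle (compare \cite[Definition~2.1]{DR}). We say that a one-form \emph{vanishes along} a curve $\Theta$ if it is a section of $\Omega^1_Y(-\Theta)$.

\begin{lemma}\label{lem:big}
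Let $R$ be a big effective divisor on a smooth projective surface $Y$. Suppose that, for each irreducible component $\Theta$ of $R$, some nonzero holomorphic one-form on $Y$ vanishes along $\Theta$. Then $\Omega^1_Y$ is big.
\end{lemma}
\begin{proof}
Write $R=\Theta_1+\dots+\Theta_m$, with repetitions allowed. Each class $\xi-p^*\Theta_j$ is effective, and hence so is $m\xi-p^*R$. Choose an ample divisor $L$ on $Y$ such that $\xi+p^*L$ is ample, and then $a>0$ such that the class $aR-L$ is effective. The identity
\[
 (am+1)\xi=(\xi+p^*L)+a(m\xi-p^*R)+p^*(aR-L)
\]
writes a multiple of $\xi$ as an ample class plus an effective one.
\end{proof}

\section{The sharp endpoint}\label{sec:endpoint}

\subsection{The initial elliptic arrangement}\label{subsec:arr}
Put $\zeta=e^{2\pi i/6}$, $T=\mathbb C/\mathbb Z[\zeta]$ and $A=T\times T$. Following~\cite{Hi}, consider the homomorphisms $A\to T$ given in the coordinates $(z,w)$ by
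\[
 \ell_1=z,\qquad \ell_2=w,\qquad \ell_3=w-z,\qquad \ell_4=w-\zeta z.
\]
Up to sign, the determinant of any two of these forms is $1$, $\zeta$ or $1-\zeta=\zeta^{-1}$, which are units of $\mathbb Z[\zeta]$. So $(\ell_i,\ell_j)\colon A\to T\times T$ is a group isomorphism for $i\ne j$.

Let $n$ be a positive multiple of three and $N=n^4$. Writing $T[n]$ and $A[n]$ for the groups of $n$-torsion points, set
\[
 B_i=\ell_i^*\bigl(T[n]\bigr),\qquad B=B_1+B_2+B_3+B_4.
\]
In the coordinates $(\ell_i,\ell_j)$ we see that $B_i$ is a disjoint union of $n^2$ elliptic curves, each containing $n^2$ points of $A[n]$. We also see that $B_i$ and $B_j$ meet transversally, exactly at the $N$ points of $A[n]$, and that $B_i+B_j$ is ample. Hence $B$ is ample and $B^2=12N$.

Let $\sigma\colon S\to A$ be the blow-up of $A[n]$, and let $E$ be the sum of the $N$ exceptional curves. Then $K_S=E$ and $\chit(S)=N$. The strict transforms $C_i=\sigma^*B_i-E$ are pairwise disjoint. Put
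\[
 D=C_1+C_2+C_3+C_4+E=\sigma^*B-3E,\qquad
 H=K_S+\frac23D=\frac23\sigma^*B-E.
\]

\begin{lemma}\label{lem:branch}
The divisor $D$ is divisible by three in $\Pic S$. It has simple normal crossings, with $4N$ nodes and $\chit(D)=-2N$. The $\mathbb Q$-divisor $H$ is ample, and $H^2=13N/3$.
\end{lemma}
\begin{proof}
The divisor $T[n]$ has degree $n^2\in3\mathbb Z$ and the group $\Pic^0T$ is divisible, so $T[n]$ is divisible by three in $\Pic T$. The same then holds for $B$ and for $D=\sigma^*B-3E$.

The curve $D$ consists of disjoint elliptic curves and the $N$ exceptional curves, each of which meets the rest of $D$ transversally in four points. This gives $4N$ nodes and $\chit(D)=2N-4N$.

We have $H^2=\frac49\cdot12N-N=13N/3$. The degree of $H$ is $1$ on a component of $E$, and $\frac23\cdot3n^2-n^2=n^2$ on a component of $C_i$. Any other irreducible curve meets $D=\sigma^{-1}(B)$ because $B$ is ample, so $H=E+\frac23D$ has positive degree on it. Thus $H^2>0$ and $H$ is positive on all curves, and $H$ is ample by the Nakai--Moishezon criterion.
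\end{proof}

\subsection{Proof of Theorem~\ref{thm:endpoint}}\label{subsec:proof}
\begin{proof}
Let $\pi\colon X\to S$ be a cyclic triple cover branched along $D$, and let $Y$ be its minimal resolution. By Subsection~\ref{subsec:triple} and Lemma~\ref{lem:branch}, the singular locus of $X$ consists of $4N$ points of type $A_2$, and $K_X\sim_{\mathbb Q}\pi^*H$ is ample. Formulas~\eqref{eq:triple} and~\eqref{eq:orb} give
\[
 K_Y^2=13N,\qquad c_2(Y)=3N+4N+8N=15N,\qquad
 c_2(\mathcal X)=15N-\frac{32}3N=\frac{13}3N.
\]

For bigness, let $g\colon Y\to S$ and $f=\sigma\circ g\colon Y\to A$ be the induced maps. Since $f$ is generically finite, the holomorphic one-forms $\omega_i=f^*d\ell_i$ are nonzero and the effective divisor $f^*B$ is big. Its support is $g^{-1}(D)$.

Let $\Theta$ be any component of $f^*B$, exceptional or not, and pick $y\in\Theta$. The curves $C_1,\dots,C_4$ are disjoint, so for some $i$ we have
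\[
 D=C_i+E=\sigma^*B_i\qquad\text{near }g(y).
\]
Thus $D$ has the local equation $\sigma^*(\ell_i-c)$, where $\ell_i$ is lifted locally to a $\mathbb C$-valued function and $c$ is its value at $f(y)$. The local equation of the cover now gives $f^*(\ell_i-c)=u^3$, where $u$ is holomorphic near $y$ and zero on $\Theta$. Therefore
\[
 \omega_i=3u^2\,du
\]
vanishes along $\Theta$ near $y$, and hence along the whole irreducible curve $\Theta$. Lemma~\ref{lem:big} with $R=f^*B$ shows that $\Omega^1_Y$ is big.
\end{proof}

\begin{remark}
We have $2K_Y^2-c_2(Y)-c_2(\mathcal X)=20N/3>0$, so \cite[Theorem~1]{RR} confirms the bigness of $\Omega^1_Y$ independently. Moreover, $\mathcal X$ is an unramified orbifold cover of the ball quotient orbifold in \cite[Proposition~5.1]{St}, so $X$ is a compact quotient of the two-ball. We use neither fact.
\end{remark}

\section{Realization of all rational slopes by partial resolution}\label{sec:all}

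\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $r=a/b$ with positive integers $a,b$, and take $X$ and $Y$ from Theorem~\ref{thm:endpoint} with $n=6a$. Then $Y$ is minimal of general type, $s_2(Y)<0$ and $\Omega_Y^1$ is big. Put
\[
 k=\frac N8\Bigl(45-\frac{39}r\Bigr)=162a^3(45a-39b).
\]
This is an integer, and $0\leq k\leq4N$ because $13/15\leq r\leq3$.

Let $Z$ be the blow-up of $X$ at $4N-k$ of its singular points. It is a normal projective surface with exactly $k$ singular points, all of type $A_2$, and its minimal resolution is still $Y$. By~\eqref{eq:orb},
\[
 \frac{c_1^2(\mathcal Z)}{c_2(\mathcal Z)}
 =\frac{13N}{15N-\frac83k}=\frac{39N}{45N-8k}=r.\qedhere
\]
\end{proof}

\section{Further canonical models}\label{sec:further}
For $r<3$ the surface $Z$ above is not the canonical model of $Y$. In the proof of L\"u and Xu, canonical models account for the slopes in $(99/43,3]$; see \cite[Corollary~3.4]{LX}. Two modifications of our construction remove this restriction.

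\begin{proposition}\label{prop:canonical}
For every rational $r\in(1,3]$, the surface $Z$ in Theorem~\ref{thm:main} can be chosen with $K_Z$ ample and with only $A_2$ singularities.
\end{proposition}

The two subsections below prove this for $r>2$ and for $r\leq2$. We keep the notation of Subsection~\ref{subsec:arr}, and $\equiv$ denotes numerical equivalence.

\subsection{Slopes greater than two}\label{subsec:upper}
As in~\cite{RU}, we add fibers of an elliptic fibration to the branch divisor. Let $s\geq0$ be rational, and choose the multiple $n$ of three so that $sn^2\in3\mathbb Z$. Take a set $P\subset T\setminus T[n]$ of $sn^2$ points, and put $G=\sigma^*\ell_1^*P\equiv s\,\sigma^*B_1$. This divisor is nef, divisible by three, and a disjoint union of elliptic curves. It misses $C_1+E$ and meets each of $C_2,C_3,C_4$ transversally in $sN$ points. Hence $D+G$ has simple normal crossings with $(4+3s)N$ nodes, and
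\[
 \chit(D+G)=-(2+3s)N,\qquad H\cdot G=2sN,\qquad G^2=0.
\]
Let $\pi_s\colon X_s\to S$ be a cyclic triple cover branched along $D+G$, with minimal resolution $Y_s$ and natural orbifold $\mathcal X_s$. Then $K_{X_s}\sim_{\mathbb Q}\pi_s^*(H+\frac23G)$ is ample, and \eqref{eq:triple} and~\eqref{eq:orb} give
\begin{equation}\label{eq:s}
 K_{Y_s}^2=(13+8s)N,\quad c_2(Y_s)=(15+12s)N,\quad
 c_2(\mathcal X_s)=\Bigl(\frac{13}3+4s\Bigr)N.
\end{equation}
So $s_2(Y_s)<0$. The orbifold slope is $2+13/(13+12s)$, which takes every rational value in $(2,3]$.

It remains to check the hypothesis of Lemma~\ref{lem:big} for the pullback of $B$ to $Y_s$. Let $\Theta$ be one of its components. If some point of $\Theta$ does not lie over $G$, the argument of Subsection~\ref{subsec:proof} applies at that point. Otherwise $\Theta$ lies over a point of $G\cap C_j$ with $j\neq1$, where the cover has the equation $u^3=(\ell_1-c)(\ell_j-c')$. The orders of the two factors along $\Theta$ add up to at least three. One of them is therefore at least two, and the pullback of $d\ell_1$ or of $d\ell_j$ vanishes along $\Theta$. Thus $\Omega^1_{Y_s}$ is big.

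\subsection{Slopes at most two}
Fix $s=3$ and a rational number $x>0$, and choose the multiple $n$ of three so that $xn^2\in\mathbb Z$. By~\eqref{eq:s}, we have $K_{Y_3}^2=37N$ and $c_2(Y_3)=51N$, and $X_3$ has $13N$ singular points. Take divisors $\mathfrak a,\mathfrak b$ on $T$ of degrees $xn^2$ and $n^2$, and let $M$ be the pullback to $X_3$ of $\ell_1^*\mathfrak a+\ell_2^*\mathfrak b\equiv xB_1+B_2$. Then
\[
 M^2=6xN,\qquad
 K_{X_3}\cdot M=2(B+3B_1)\cdot(xB_1+B_2)=(6x+12)N.
\]
The system $|2M|$ has no base points, since $2\mathfrak a$ and $2\mathfrak b$ have degree at least two. By Bertini's theorem, a general member $W$ is a smooth curve avoiding the singular points. Adjunction gives $\chit(W)=-(36x+24)N$.

Let $Z\to X_3$ be the double cover defined by $M$ and branched along $W$. Its singular locus consists of $26N$ points of type $A_2$, and $K_Z$ is the pullback of the ample divisor $K_{X_3}+M$. The minimal resolution $Y'$ of $Z$ is a double cover of $Y_3$. Pulling back the divisor and the one-forms of Subsection~\ref{subsec:upper}, we see from Lemma~\ref{lem:big} that $\Omega^1_{Y'}$ is big. Finally,
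\begin{align*}
 K_{Y'}^2&=2(K_{X_3}+M)^2=(122+36x)N,\\
 c_2(Y')&=2c_2(Y_3)-\chit(W)=(126+36x)N,\\
 c_2(\mathcal Z)&=c_2(Y')-\frac83\cdot26N=\Bigl(\frac{170}3+36x\Bigr)N.
\end{align*}
Hence $s_2(Y')=-4N<0$, and the orbifold slope is $1+98/(85+54x)$. It takes every rational value in $(1,183/85)$, an interval containing $(1,2]$. This completes the proof of Proposition~\ref{prop:canonical}.\qed

\end{document}
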